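\documentclass[12pt, leqno]{article}
\usepackage{amsmath, amsthm, amssymb, enumitem, hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\bind}{bind}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\diff}{diff}

\begin{document}

\title{The combinatorics of normal subgroups in the maximal unipotent subgroups of Chevalley groups}
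\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gagnon has indexed the normal subgroups of the unipotent upper triangular group over a prime field by labeled tight splices and labeled binary matroids. This paper removes both the restriction to prime fields and the restriction to type $A$. Splices are defined in an arbitrary root poset, and a bijection is established for every Lie type, classical or exceptional, over every finite field of good characteristic $p$. The same objects index the ideals of the corresponding nilpotent Lie algebra. It follows that the number of normal subgroups over $\FF_{p^d}$ is a polynomial in $p-1$ with nonnegative integer coefficients. At every bad prime, some normal subgroup does not come from a splice.
\end{abstract}

\section{Introduction}

Let $\Phi$ be an irreducible root system and $q=p^d$ a prime power. The positive root subgroups of a Chevalley group of type $\Phi$ over $\FF_q$ generate a maximal unipotent subgroup $U$, with Lie algebra $\uu$. Each upper set of the root poset gives a normal subgroup of $U$, but there are many others. In type $A_{n-1}$, where $U=\mathrm{UT}_n(\FF_q)$, Gagnon found a combinatorial model for them.

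\begin{introthm}[{\cite[Theorem 4.1 and Corollary 5.1]{Gagnon}}]\label{thm:A}
In type $A$, the ideals of $\uu$ are in bijection with pairs made of an $\FF_q^\times$-labeled tight splice and an $\FF_q^\times$-labeled loopless binary matroid on its rows and columns. If $q$ is prime, these pairs also index the normal subgroups of $U$.
\end{introthm}

For $d>1$, Gagnon counts the normal subgroups by an alternating sum but has no bijection. He observes from small cases that the count seems to have positive coefficients as a polynomial in $p-1$. He also asks about other Lie types, and expects the classical ones to be accessible.

This paper treats all types and all $d$ at once. Recall that $p$ is \emph{bad} for $\Phi$ if $p=2$ and $\Phi$ is not of type $A$, if $p=3$ and $\Phi$ is exceptional, or if $p=5$ and $\Phi=E_8$. Otherwise $p$ is \emph{good}.

\begin{introthm}\label{thm:B}
Let $\Phi$ be any irreducible root system, and $q$ any power of a good prime $p$. There is an explicit bijection
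\[
\{N\trianglelefteq U\}\longleftrightarrow
\left\{(S,\sigma,\MM,\tau)\;\middle|\;
\begin{array}{c}
\text{$(S,\sigma)$ is an $\FF_q$-labeled splice in $\Phi^+$, and}\\
\text{$(\MM,\tau)$ is a full $\FF_p^\times$-labeled binary}\\
\text{matroid on its rows and columns}
\end{array}\right\}.
\]
With $\FF_q^\times$-labeled matroids instead, the tuples index the ideals of $\uu$.
\end{introthm}

Here is a short description of these objects. Each cover in the root poset adds a simple root, so each saturated chain spells a word. A \emph{splice} is a convex set of positive roots in which no word occurs exactly once, subject to two further counting conditions. For example, in type $D_4$ with central node $\alpha_2$, the two chains
\[
\begin{array}{ccccc}
\alpha_1&\xrightarrow{\ \alpha_2\ }&\alpha_1+\alpha_2&\xrightarrow{\ \alpha_4\ }&\alpha_1+\alpha_2+\alpha_4\\
\alpha_3&\xrightarrow{\ \alpha_2\ }&\alpha_3+\alpha_2&\xrightarrow{\ \alpha_4\ }&\alpha_3+\alpha_2+\alpha_4
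\end{array}
\]
form a splice. Its two minimal roots make up a \emph{column}, and its two maximal roots a \emph{row}. A labeling prescribes linear relations among the coordinates in each column and each row. In the matroid, each column or row becomes a block of $d$ elements, and \emph{full} means that no block consists of loops. In types $D$ and $E$, a single block may instead have $2d$ elements and carry a rank condition.

\begin{introthm}\label{thm:C}
For each $\Phi$ and $d$, there is a polynomial with nonnegative integer coefficients whose value at $p-1$ is the number of normal subgroups of $U$, for every good prime $p$. Likewise, the number of ideals of $\uu$ in good characteristic is a polynomial in $q-1$ with nonnegative integer coefficients.
\end{introthm}

Theorem~\ref{thm:count} gives both polynomials as sums over splices. All primes are good in type $A$, so Theorem~\ref{thm:C} proves the positivity that Gagnon observed. The hypothesis on $p$ is exactly what the classification needs: Proposition~\ref{prop:bad} shows that splices fail to account for all normal subgroups at every bad prime.

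The plan of the proof comes from~\cite{Gagnon}. Ideals are sorted into families, each family is trapped between two bounding ideals, and its members are encoded by echelon matrices. Outside type $A$, a splice can have arbitrarily many levels, and its equations can have three terms and form cycles. Two new ingredients control this. The first is an inequality for three antichains (Lemma~\ref{lem:key}), deduced from the theory of nilpotent orbits. The second is that the three-term equations of a splice leave at most one extra parameter (Proposition~\ref{prop:wide}).

Much of the related work comes from Levchuk and his collaborators. Levchuk and Suleimanova~\cite{LS} and Suleimanova and Yakoby~\cite{SY} describe the normal structure of $U$ and its relation to Lie ring ideals, in terms of the minimal roots (``corners'') of a subgroup and the connections between them. The minimal roots and columns of a splice correspond to those notions, and Proposition~\ref{prop:corr} belongs to the same circle of results. Counting the ideals of $\uu$ is Problem~2 of Egorychev and Levchuk~\cite{EL}. The standard ideals, whose splices are antichains, are counted in~\cite{ELSH}. For all ideals in type $A$, Khodyunya~\cite{Kh} has recently evaluated Gagnon's formula as a sum over integer compositions. Theorem~\ref{thm:count} answers the problem for every type in good characteristic, in the form of a sum over splices.

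Section~\ref{sec:prelims} collects preliminary material, and Section~\ref{sec:splices} develops splices and their labelings. Section~\ref{sec:ideals} classifies ideals. Section~\ref{sec:normal} passes to normal subgroups, counts them, and treats the bad primes.

Several questions remain open. This paper does not classify the normal subgroups in bad characteristic or in the twisted groups. It also does not address the unimodality that Gagnon observed along with positivity.

\section{Preliminaries}\label{sec:prelims}

This section concerns antichains, upper sets, and matroids. Write $K=\FF_q$, and assume that $p$ is good until Section~\ref{sec:bad}. Fix Chevalley root vectors $e_\gamma$ and root elements $x_\gamma(t)$ as in~\cite{Carter}. Whenever $\gamma+\delta$ is a root, $[e_\gamma,e_\delta]$ is a nonzero multiple of $e_{\gamma+\delta}$. Hence the simple root spaces generate $\uu$, and the simple root subgroups generate $U$. The set $\Delta$ of simple roots is numbered as in~\cite{Bourbaki}.

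For $A\subseteq\Phi^+$, let $K^A=\bigoplus_{\gamma\in A}Ke_\gamma$. Functionals on $K^A$ are extended by zero to the other root spaces. A vector, functional, or space of these has \emph{full support} if none of its coordinates is identically zero. Over the algebraic closure $\Kb$, a space of full support contains an element of full support.

\subsection{Antichains in root posets}

Order the root lattice by writing $\gamma\le\beta$ when $\beta-\gamma$ is a sum of simple roots. Each cover in $\Phi^+$ adds one simple root. Roots with positive inner product are comparable. Two published theorems will be used.

\begin{thm}[Sommers~\cite{Sommers}]\label{thm:sommers}
Every antichain in $\Phi^+$ is conjugate under the Weyl group to a subset of $\Delta$.
\end{thm}

In particular, an antichain is linearly independent. Its affine span contains no other root, since a root of height one is simple.

Let $\g$ be the Lie algebra over $\Kb$ of the general linear group in type $A$, and of the simply connected group otherwise.

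\begin{thm}[{\cite[Theorem 2.3]{Premet}; see also \cite[Section 5]{Jantzen}}]\label{thm:premet}
Let $x\in\g$ be nilpotent, and let $\g=\bigoplus\g(i)$ be the grading given by a cocharacter associated to $x$. In good characteristic, $\ad x\colon\g(i)\to\g(i+2)$ is injective for $i<0$ and surjective for $i\ge0$.
\end{thm}

Suppose that $\lambda$ is an antichain and $x\in\Kb^\lambda$ has full support. By Theorem~\ref{thm:sommers}, $x$ is regular nilpotent in a Levi subalgebra with simple roots $\lambda$. The sum of the positive coroots of this subalgebra is associated to $x$, and it gives degree $2$ to every root in $\lambda$.

Now fix antichains $\lambda$ and $\nu$. If $\gamma\in\lambda$ and $\gamma+\mu\in\nu$, call $\gamma$ a \emph{bottom} and $\gamma+\mu$ a \emph{top} of $\mu$. A \emph{rung} of $\mu$ is a difference of two of its bottoms, or equally of two of its tops. For a set $M$ of roots, let $L(M)$ be the real span of their rungs. Being bottoms of a common $\mu\in M$ generates an equivalence relation, whose classes are the \emph{$M$-classes} of bottoms. Define $M$-classes of tops likewise. By linear independence,
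\begin{equation}\label{eq:dimL}
\begin{aligned}
\dim L(M)&=\#\text{bottoms}-\#\text{$M$-classes of bottoms}\\
&=\#\text{tops}-\#\text{$M$-classes of tops}.
\end{aligned}
\end{equation}
Also, two bottoms (or tops) are in the same class exactly when their difference lies in $L(M)$.

\begin{lem}\label{lem:key}
Let $\lambda$, $\nu$, and $M$ be antichains such that each $\mu\in M$ has a bottom. Suppose that $x\in\Kb^\lambda$ and $\phi\in(\Kb^\nu)^*$ have full support, and that $\phi([e_\mu,x])=0$ for all $\mu\in M$. Then $|M|\le\dim L(M)$. In particular, if $M\neq\emptyset$ then $M$ has more bottoms than members, and more tops than members.
\end{lem}

\begin{proof}
Take a counterexample with $|M|$ minimal, and put $L=L(M)$. Removing one member of $M$ shows that $|M|=\dim L+1$. Discard the elements of $\lambda$ and $\nu$ which are not bottoms or tops.

There is only one $M$-class of bottoms. Otherwise $M$ would split into parts, $L$ would be the corresponding direct sum, and one part would be a smaller counterexample. The same holds for tops. Thus $|\lambda|=|\nu|=|M|=\dim L+1$, and each of these three sets lies in a single coset of $L$. Each is linearly independent, so it spans its coset affinely. By Theorem~\ref{thm:sommers}, it is the set of all roots in that coset.

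Grade $\g$ by the cosets of $L$. Then $\Kb^\lambda$, $\Kb^M$, and $\Kb^\nu$ are homogeneous components. The cocharacter associated to $x$ vanishes on $L$, so this grading refines that of Theorem~\ref{thm:premet}. Therefore $\ad x\colon\Kb^M\to\Kb^\nu$ is injective or surjective, and hence bijective. But $\phi\ne0$ vanishes on its image.
\end{proof}

The argument is in the spirit of the weak Lefschetz property in Ginzburg's theory of nilpotent pairs~\cite{Ginzburg}.

\subsection{Normal subgroups and ideals from upper sets}

Let $F$ be a subfield of $K$. An \emph{$F$-ideal} is an $F$-subspace $\nn\subseteq\uu$ with $[\uu,\nn]\subseteq\nn$. Each upper set $I$ gives an ideal $\uu_I=K^I$ and a normal subgroup $U_I=\prod_{\gamma\in I}x_\gamma(K)$. Products are taken in a fixed order, which gives each $g\in U$ coordinates $g_\gamma$.

For a convex set $S\subseteq\Phi^+$, always write
\[
I=\text{the upper set generated by $S$},\qquad\lambda=\min S,\qquad\nu=(\max S)\setminus\lambda.
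\]
The set $I\setminus S$ is an upper set, so $K^S=\uu_I/\uu_{I\setminus S}$ is a $\uu$-module.

\begin{lem}\label{lem:shape}
For each $F$-ideal $\nn$ there is a unique convex set $S$ such that
\begin{enumerate}[label=(\roman*)]
\item $\uu_{I\setminus S}\subseteq\nn\subseteq\uu_I$,
\item for each $\gamma\in\lambda$, some element of $\nn$ has nonzero $\gamma$-coordinate, and
\item for each $\beta\in\nu$, $\nn$ does not contain $Ke_\beta$.
\end{enumerate}
The same holds for normal subgroups, with root subgroups in place of root spaces.
\end{lem}

\begin{proof}
Conditions (i) and (ii) force $I$ to be the smallest upper set with $\nn\subseteq\uu_I$. Let $J$ be the largest upper set with $\uu_J\subseteq\nn$. Then (i) and (iii) say that $I\setminus S\subseteq J$ and that $J\cap S$ consists of isolated points of $S$. The unique solution is $S=(\min I)\cup(I\setminus J)$. The proof for subgroups is identical.
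\end{proof}

Call $S$ the \emph{shape} of the ideal or subgroup.

\subsection{Binary matroids}

A subspace of $F^E$, for an ordered set $E$, is the row space of a unique reduced row-echelon matrix without zero rows. The zero pattern of this matrix is the echelon representation of a binary matroid $\MM$ on $E$. Its nonzero entries off the pivots form an \emph{$F^\times$-labeling} $\tau$ of $\MM$. Thus subspaces correspond to pairs $(\MM,\tau)$, and loops correspond to zero columns. This is the model of Halverson and Thiem used in~\cite[Section 2.3]{Gagnon}.

Given $K$-spaces $V_1,\dots,V_k$, fix an ordered $F$-basis of each, and let $E$ be the union of these \emph{blocks}. Say that $(\MM,\tau)$ is \emph{full} if the projection of its subspace to each $V_i$ spans $V_i$ over $K$. When $V_i$ is a line, this only asks that its block contain a nonloop.

\begin{lem}\label{lem:matroid}
Let $V=\bigoplus A_i\oplus\bigoplus B_j$ be a direct sum of $K$-spaces in which all the $A_i$ or all the $B_j$ are lines. The full $F^\times$-labeled binary matroids on these summands are in bijection with the $F$-subspaces $W\subseteq V$ such that
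\begin{enumerate}[label=(\alph*)]
\item the projection of $W$ to each $A_i$ spans $A_i$ over $K$, and
\item $W$ contains no nonzero $K$-subspace of any $B_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that the $B_j$ are lines, and write $V=V'\oplus B_j$, with $V'$ the sum of the other summands. Consider the involution on $F$-subspaces which exchanges $W'$ with $W'\oplus B_j$ for every $W'\subseteq V'$, and fixes all other subspaces. It carries the subspaces not containing $B_j$ to those with nonzero projection to $B_j$. It preserves both the projection to $V'$ and the intersection with $V'$, so it respects the conditions at the other summands. Apply it once for each $j$.

In the remaining case, first replace $W$ by its annihilator in $V^*$ under the pairing $\operatorname{Tr}_{K/F}(f(v))$, and identify each summand with its dual. This exchanges the roles of (a) and (b).
\end{proof}

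\section{Splices}\label{sec:splices}

Let $S\subseteq\Phi^+$ be convex. A cover $\gamma<\gamma+\alpha$ in $S$ is an \emph{edge} with \emph{letter} $\alpha$. A saturated chain with at least one edge spells a \emph{word}, read upward. The chain is an \emph{occurrence} of this word, and its ends are a \emph{bottom} and a \emph{top} of the word. A word is \emph{double} or \emph{triple} if it has exactly two or three occurrences in $S$. A \emph{binding} is a word of $S$ which is not a proper factor (consecutive subword) of another word of $S$.

The convex set $S$ is a \emph{splice} if
\begin{enumerate}[label=(S\arabic*), ref=(S\arabic*)]
\item\label{S1} every word of $S$ occurs at least twice;
\item\label{S2} the middle letter of every three-letter word of $S$ is double; and
\item\label{S3} every nonempty set of bindings has more bottoms than members.
\end{enumerate}
Every antichain is a splice. The definition does not involve the field.

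\subsection{Bindings, rows, and columns}

In simply laced types, scale the inner product so that roots have norm (squared length) $2$. Two distinct positive roots then have inner product $-1$, $0$, or $1$. Two more observations about these types will be used often. First, if a chain from $\gamma$ to $\beta$ spells a path $a_1\cdots a_m$ in the Dynkin diagram, then
\begin{equation}\label{eq:ends}
(\gamma,a_1)=-1,\quad(\beta,a_m)=1,\quad(\gamma,a_i)=0\ \ (i>1),\quad(\beta,a_i)=0\ \ (i<m).
\end{equation}
Second, let $\gamma_1,\dots,\gamma_k$ be positive roots with pairwise nonpositive inner products. For a simple root $\alpha$,
\begin{equation}\label{eq:star}
\text{if $(\gamma_i,\alpha)=-1$ for all $i$, then $k\le3$,}
\end{equation}
since otherwise $2\alpha+\gamma_1+\dots+\gamma_4$ would have norm at most $0$.

\begin{lem}\label{lem:fork}
If a word has two occurrences in $\Phi^+$ with incomparable bottoms, then it is a path in the Dynkin diagram without repeated letters. In particular its sum is a root. In simply laced types the two bottoms are orthogonal.
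\end{lem}

\begin{proof}
Let $\gamma_0<\dots<\gamma_m$ and $\gamma_0'<\dots<\gamma_m'$ be the occurrences. Each pair $\gamma_i,\gamma_i'$ is incomparable. If $\Phi$ is simply laced and $i<j$, then $\mu=\gamma_j-\gamma_i$ satisfies
\[
-1\le(\gamma_i,\gamma_j')=(\gamma_i,\gamma_i')-\tfrac12(\mu,\mu).
\]
So $\gamma_i\perp\gamma_i'$, and every factor of the word has a sum of norm $2$. By induction on distance, consecutive letters have inner product $-1$ and all other pairs are orthogonal.

In types $B_n$ and $C_n$, write $\alpha_k=\eps_k-\eps_{k+1}$, where $\eps_{n+1}$ is $0$ or $-\eps_n$ respectively. The bottoms of $\alpha_k$ lie in two chains: the roots $\eps_i-\eps_k$, and the roots $\eps_{k+1}+u$ with $u$ a weight of the natural module. An incomparable pair has one root from each chain, and the first is the one whose support contains the smaller index. Adding $\alpha_k$ preserves the latter property and turns the first root into $\eps_i-\eps_{k+1}$. So the next letter can only be $\alpha_{k+1}$.

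In type $F_4$, following the pairs in Table~\ref{tab:F4} shows that the only possible words with more than one letter are $\alpha_2\alpha_3$, $\alpha_3\alpha_4$, $\alpha_2\alpha_3\alpha_4$, and $\alpha_3\alpha_2$. In type $G_2$, the only incomparable roots are the simple ones, and they have no letter in common.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|p{5.2cm}|p{6cm}}
letter&bottoms&incomparable pairs\\\hline
$\alpha_1$&0100, 0110, 0120, 0111, 0121, 0122, 1342&0120/0111\\\hline
$\alpha_2$&1000, 0010, 0011, 1120, 1121, 1122, 1242&1000/0010, 1000/0011, 0011/1120\\\hline
$\alpha_3$&0001, 0100, 1100, 0110, 1110, 0111, 1111, 1221, 1222, 1232&0001/0100, 0001/1100, 0001/0110, 0001/1110, 1100/0110, 1100/0111, 1110/0111\\\hline
$\alpha_4$&0010, 0110, 1110, 0120, 1120, 0121, 1220, 1121, 1221, 1231&1110/0120, 1110/0121, 1120/0121, 1220/0121, 1220/1121
\end{tabular}
\caption{The edges in the root poset of $F_4$. Roots are listed by their coefficients.}
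\label{tab:F4}
\end{table}

\begin{lem}\label{lem:words}
Let $S$ be a convex set satisfying~\ref{S1}.
\begin{enumerate}[label=(\roman*)]
\item Every word of $S$ is a path in the Dynkin diagram, and its bottoms form an antichain.
\item Every word is double, except that a single letter can be triple in simply laced types.
\item A word is determined by its sum, and the sums of the bindings form an antichain.
\end{enumerate}
\end{lem}

\begin{proof}
The bottoms of a binding are minimal in $S$, so Lemma~\ref{lem:fork} applies to it. Every word is a factor of a binding, and is therefore a path. Suppose that a letter $\alpha$ has bottoms $\gamma<\gamma'$. Among the chains from $\gamma$ to $\gamma'+\alpha$, one begins with $\alpha$ and one ends with $\alpha$. So a word of length at least two and its reverse have a common bottom. This is excluded by~\eqref{eq:ends} in simply laced types, by the increasing indices in types $B$ and $C$, and by Table~\ref{tab:F4} in type $F_4$. This proves (i).

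In simply laced types, (ii) follows from~\eqref{eq:star}; for a longer word, include its second letter among the $\gamma_i$. In the other types, the only three incomparable bottoms of a letter are $0001$, $1100$, and $0110$ for $\alpha_3$ in $F_4$. In that case $S$ would contain the edge $0110<1110$, whose letter $\alpha_1$ has no bottom incomparable with $0110$.

If $\alpha\alpha'$ and $\alpha'\alpha$ were both words, then one of the at most three $\alpha$-edges would be both preceded and followed by $\alpha'$. This contradicts (i). A path is determined up to reversal by its sum, so (iii) follows.
\end{proof}

From now on, identify a word with its sum, and write $\bind(S)$ for the antichain of bindings. For any convex set $S$, let
\[
\diff(S)=\{\beta-\gamma\mid\gamma,\beta\in S,\ \gamma<\beta\}.
\]
If $\beta-\gamma$ is maximal in $\diff(S)$, then $\gamma\in\lambda$ and $\beta\in\nu$.

\begin{lem}\label{lem:abelian}
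Let $S$ be convex, and suppose that every nonempty set of maximal elements of $\diff(S)$ has more bottoms than members. Then there are no $\delta\in S$ and $\mu\in\diff(S)$ with $\delta\le\mu$. This applies to every splice.
\end{lem}

\begin{proof}
Otherwise choose such a pair with $\kappa=\mu-\delta$ of greatest height, and let
\[
A=\{\eta\in S\mid\eta+\kappa\in\diff(S)\}.
\]
Every element of $A+\kappa$ is maximal in $\diff(S)$. If $\gamma$ is a bottom of $\eta+\kappa$ with $\eta\in A$, then $\gamma+\kappa=(\gamma+\eta+\kappa)-\eta$ lies in $\diff(S)$, so $\gamma\in A$. Thus the nonempty set $A+\kappa$ has at most $|A|$ bottoms, a contradiction. In a splice, the maximal differences are bindings, so~\ref{S3} gives the hypothesis.
\end{proof}

For the rest of this section, $S$ is a splice. Applying~\ref{S3} to each class in~\eqref{eq:dimL} gives
\begin{equation}\label{eq:hall}
\dim L(M)\ge|M|\qquad\text{for all $M\subseteq\bind(S)$.}
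\end{equation}
So~\ref{S3} also holds for tops. Moreover, a double word is a factor of exactly one binding, since every binding which contains it is double and has the same rung.

A letter which can be both preceded and followed in $S$ is the middle of a three-letter word, because it has at most three occurrences. Hence each letter is of exactly one of four kinds:
\begin{itemize}
\item a binding;
\item \emph{initial}: all its bottoms are minimal, and at least two tops are not maximal;
\item \emph{terminal}: all its tops are maximal, and at least two bottoms are not minimal;
\item \emph{interior}: it is double, and lies strictly inside its unique binding.
\end{itemize}
A nonempty proper prefix of a binding begins with an initial letter, so all its bottoms are minimal. It is also determined by its last letter. The dual statements hold for suffixes.

The \emph{columns} of $S$ are the classes of the equivalence relation on $\lambda$ generated by being bottoms of a common letter. The \emph{rows} are the classes of $\nu$ defined in the same way by tops. Let $\CR(S)$ be the set of columns and rows. Columns and rows are unions of $\bind(S)$-classes, where an isolated point counts as a class. Only an initial or terminal triple letter can merge two such classes.

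\subsection{Triple letters}

By~\eqref{eq:hall}, the \emph{excess} $\dim L(\bind(S))-|\bind(S)|$ is nonnegative. Call $S$ \emph{wide} if its excess is positive. Let $t(S)$ be the number of triple bindings, and let $M_2$ be the set of double bindings. A root which is not an end of any double binding counts as an $M_2$-class by itself.

\begin{prop}\label{prop:wide}
A wide splice has excess $1$, and $t(S)\in\{1,2\}$. Each of its triple letters is a binding, with bottoms in three different $M_2$-classes. If $t(S)=2$, then the two triple bindings have exactly two of these classes in common. The same holds for tops.
\end{prop}

The proof follows two lemmas. Without triple bindings the excess is zero, so assume that $\Phi$ is simply laced. By Lemma~\ref{lem:words}, distinct elements of $S$ are then comparable exactly when their inner product is $1$. For a triple letter $\alpha$ and $\delta\in S$,
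\begin{equation}\label{eq:capture}
\begin{aligned}
(\delta,\alpha)=-1&\implies\delta\ge\text{some bottom of $\alpha$},\\
(\delta,\alpha)=1&\implies\delta\le\text{some top of $\alpha$}.
\end{aligned}
\end{equation}
Indeed, \eqref{eq:star} applied to the bottoms together with $\delta$, or with $\delta-\alpha$, shows that $\delta$ is comparable to a bottom, or to a top. Then~\eqref{eq:ends} excludes the opposite strict inequality.

\begin{lem}\label{lem:orth}
If $\alpha$ and $\alpha'$ are distinct triple letters and at least one is a binding, then $\alpha\perp\alpha'$.
\end{lem}

\begin{proof}
Suppose that $(\alpha,\alpha')=-1$. No letter lies in $S$, by Lemma~\ref{lem:abelian}. So each of the six edges with these letters lies in a string of positive roots
\[
w,\ w+\alpha,\ w+\alpha+\alpha'\qquad\text{or}\qquad z,\ z+\alpha',\ z+\alpha'+\alpha.
\]
Call $w$ or $z$ the head of the edge. The six heads are distinct, since neither $\alpha\alpha'$ nor $\alpha'\alpha$ is a word of $S$.

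Two heads have inner product $0$ or $1$, because adding $\alpha+\alpha'$ to one of them lowers the product by one. The product is $0$ when the edges have the same letter, by Lemma~\ref{lem:fork}. It is also $0$ for a head $w$ and a head $z$ of edges with different letters. Otherwise each edge would have an end with inner product $1$ with both ends of the other, whereas one of the edges is a maximal chain.

By~\eqref{eq:star}, neither letter has three heads of the same kind. There cannot be heads $w_1\perp w_2$ together with heads $z_1\perp z_2$, since $w_1+w_2+z_1+z_2+2\alpha+2\alpha'$ would have norm $0$. After possibly exchanging $\alpha$ and $\alpha'$, the heads are therefore $w_1,w_2,z$ for $\alpha$ and $w_1',w_2',z'$ for $\alpha'$, with $(z,z')=1$.

The root $z+\alpha'$ is a bottom of $\alpha$, and $z'+\alpha'$ is a top of $\alpha'$. One of the letters is a binding, so $z<z'$. In the same way, $w_j'<w_i$ whenever $(w_i,w_j')=1$. Let $c$ be the number of such pairs. The vectors
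\[
2(w_1+w_2+w_1'+w_2')+z+z'+6\alpha+4\alpha'\qquad\text{and}\qquad w_1+w_2-w_1'-w_2'
\]
have norms $8c-18$ and $8-2c$, and the second is nonzero if $c=4$. Thus $c=3$; say $w_2\perp w_1'$.

Now $w_0=w_1'+w_2'-w_1$ is a root, and so is $w_0+\alpha=(w_1'+\alpha)-(w_1-w_2')$. The latter is an element of $S$ minus an element of $\diff(S)$, so it is positive by Lemma~\ref{lem:abelian}. Hence $w_0$ is positive. The eight positive roots
\[
w_2-w_2',\quad w_1-w_2',\quad w_1-w_1',\quad w_0,\quad\alpha,\quad\alpha',\quad z,\quad z'-z
\]
have the Cartan matrix of $E_8$ as their Gram matrix. So $\Phi=E_8$, and they are $\alpha_1,\dots,\alpha_8$.

It follows that $z+\alpha'=\alpha_6+\alpha_7$ is a bottom of the letter $\alpha_8$ in $S$. Every bottom of $\alpha_8$ involves $\alpha_7$, and it either equals $\alpha_7$ or also involves $\alpha_6$. All of them are thus comparable with $\alpha_6+\alpha_7$, contrary to Lemma~\ref{lem:words}.
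\end{proof}

Three pairwise orthogonal words $\mu_1,\mu_2,\mu_3$ \emph{form a hexagon} if there is a root $\delta$ such that $S$ contains all $\delta+\mu_i$ and all $\delta+\mu_i+\mu_j$ with $i\ne j$. In this case $(\delta,\mu_i)=-1$, and the difference of any two of the words is a rung of the third.

\begin{lem}\label{lem:hex}
Let $\alpha$ be a triple binding and $\alpha'$ another triple letter. If $\alpha'$ is a binding, then $\alpha$, $\alpha'$, and a double binding form a hexagon. Otherwise $\alpha$ and two double bindings form a hexagon.
\end{lem}

\begin{proof}
Suppose that each connected component of $J\subseteq\Delta$ is the set of letters of a word of $S$. By Lemma~\ref{lem:abelian}, no element of $S$ is supported on $J$, so
\begin{equation}\label{eq:pos}
\text{no nonempty sum of elements of $S$ lies in the span of $J$.}
\end{equation}
Every vector of norm at most $0$ found below contradicts~\eqref{eq:pos}. This statement and~\eqref{eq:capture} are unchanged when $S$ is replaced by $-S$, which exchanges tops and bottoms. So assume that all bottoms of $\alpha'$ are minimal.

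One consequence of~\eqref{eq:pos} will be needed. Let $\mu$ be a word which is orthogonal to a letter $a$ and does not contain it. Then
\begin{equation}\label{eq:once}
\text{no two bottoms $\gamma,\gamma'$ of $a$ satisfy $(\gamma,\mu)=(\gamma',\mu)\ne0$,}
\end{equation}
since one of $\gamma+\gamma'+a\pm\mu$ would have norm $0$.

Write $\gamma_i<\beta_i$ and $\gamma_j'<\beta_j'$ for the edges of $\alpha$ and $\alpha'$, and put $u_i=(\gamma_i,\alpha')$ and $v_j=(\gamma_j',\alpha)$. Lemma~\ref{lem:orth} gives $\alpha\perp\alpha'$. By~\eqref{eq:capture}, a value $u_i=-1$ or $v_j=-1$ occurs exactly at a common bottom, and $u_i=1$ exactly at a common top.

\emph{Step 1: there is a common bottom, and some $v_j$ equals $1$.} Put $u=\sum u_i$, $v=\sum v_j$, and $\Sigma=\sum_{i,j}(\gamma_i,\gamma_j')$. Distinct bottoms have nonpositive inner product. The projection of $\sum\gamma_i+\sum\gamma_j'$ to $\{\alpha,\alpha'\}^\perp$ has norm
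\[
3-\tfrac12(u^2+v^2)+3(u+v)+2\Sigma.
\]
This is at most $0$ in each of the following cases.
\begin{itemize}
\item There is a common bottom, and no $v_j$ is $1$. Then $u=v=-1$ and $\Sigma\le2$.
\item There is no common bottom, but there is a common top $\beta_1=\beta_1'$. Then $u=v=1$. Also $(\gamma_1,\gamma_j')=(\gamma_j,\gamma_1')=-1$ for $j=2,3$, so $\Sigma\le-4$.
\item There is no common bottom or top, and $v_1=1$. Then all $u_i$ vanish and $v=1$. If $(\gamma_i,\gamma_1')=0$, then $(\beta_i,\beta_1')=1$, so $\beta_i-\gamma_1'$ is a word beginning with $\alpha'$. Its other bottom $\gamma_j'$ satisfies $-1=(\gamma_j',\beta_i-\gamma_1')=(\gamma_j',\gamma_i)$. So each $i$ contributes at most $-1$, and $\Sigma\le-3$.
\end{itemize}
It remains to exclude the case where all $u_i$ and $v_j$ vanish. If some $(\gamma_i,\gamma_j')$ is $-1$, then $\gamma_i+\gamma_j'+\sum_k(\gamma_k+\gamma_k')+2\alpha+2\alpha'$ has norm at most $0$. So the six bottoms form a pairwise orthogonal antichain. In type $E$ this contradicts Theorem~\ref{thm:sommers}. Type $A$ has no triple letters. In type $D_n$, three incomparable bottoms of a letter always include a pair $\eps_k\pm\eps_n$, and no two roots of the form $\eps_k+\eps_n$ are orthogonal.

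\emph{Step 2: the hexagon.} Number the edges so that $\gamma_2=\gamma_2'$ and $v_1=1$. Since $\beta_1'\perp\beta_2$, we may assume by~\eqref{eq:capture} that $\beta_1'\le\beta_1$. The word $\mu=\beta_1-\gamma_1'$ begins with $\alpha'$, is orthogonal to $\alpha$, and satisfies $(\gamma_2,\mu)=-1$.

The root $\gamma_2$ is a bottom of $\mu$. This is clear if $\mu=\alpha'$. Otherwise $\gamma_2$ and both bottoms of $\mu$ are orthogonal to $\mu-\alpha'$. If these were three different roots, then $\sum\gamma_j'+\alpha'+\mu$ would have norm $0$.

Since $(\beta_2,\gamma_1')=1$, the difference $\rho=\beta_2-\gamma_1'$ is a word. The words $\alpha,\mu,\rho$ are pairwise orthogonal, and they form a hexagon with $\delta=\gamma_1'-\alpha$. The word $\rho$ has the minimal bottoms $\gamma_1$ and $\gamma_1'$. If it is triple, its third bottom $\eta$ is therefore minimal as well. By~\eqref{eq:once}, in the two situations below, the third bottom of a triple letter in the hexagon is orthogonal to the other two words, and hence to $\delta$.

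\emph{Step 3: $\rho$ is a double binding.} First let $\mu=\alpha'$. If $\rho$ were triple, then
\[
3\delta+2(\alpha+\alpha'+\rho)+\gamma_3+\gamma_3'+\eta
\]
would have norm at most $0$. So $\rho$ is double. Its occurrence from $\gamma_1'$ to $\beta_2$ is a maximal chain, so it is a binding. Then $\alpha'$ has two maximal tops, $\beta_1$ and $\gamma_1+\rho$, and is a binding too. This also shows that a triple binding never shares a top with an initial triple letter.

Now let $\mu\ne\alpha'$, so that $\alpha'$ is initial. The double word $\mu$ occurs as a maximal chain, so it is a binding. Both occurrences of $\rho$ in the hexagon are then maximal chains, so $\rho$ is a binding. Suppose that it is triple. Then $\rho\perp\alpha'$ by Lemma~\ref{lem:orth}. Neither $\alpha$ nor $\rho$ shares a top with $\alpha'$, so $(\gamma_3,\alpha')$ and $(\eta,\alpha')$ are nonpositive by~\eqref{eq:capture}. Hence
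\[
3\delta+2(\alpha+\rho)+\mu+\alpha'+\gamma_3+\eta
\]
has norm at most $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wide}]
By~\eqref{eq:hall}, $\dim L(M_2)=|M_2|$. For a triple binding $\alpha$, let $L_\alpha$ be the span of its rungs modulo $L(M_2)$. Then $\dim L_\alpha\le2$, and the excess is $\dim\sum_\alpha L_\alpha-t(S)$.

Two triple bindings $\alpha,\alpha'$ form a hexagon with a double binding $\rho$. Their rungs $\rho-\alpha'$ and $\rho-\alpha$ differ by a rung of $\rho$, so $\dim(L_\alpha+L_{\alpha'})\le3$. A third triple binding $\alpha''$ has rungs $\rho_1-\alpha$ and $\rho_2-\alpha'$ with $\rho_1,\rho_2\in M_2$, whose images lie in $L_\alpha$ and $L_{\alpha'}$. These two rungs are independent, because $\bind(S)$ is an antichain. So $L_{\alpha''}\subseteq L_\alpha+L_{\alpha'}$.

Positive excess therefore requires $t(S)\in\{1,2\}$ and $\dim\sum L_\alpha=t(S)+1$, with every $L_\alpha$ of dimension $2$. This gives the claims about $M_2$-classes. Finally, suppose that some triple letter is not a binding. Then $\alpha$ forms a hexagon with two double bindings, so one of its rungs lies in $L(M_2)$ and $\dim L_\alpha\le1$.
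\end{proof}

\subsection{Labeling splices}

For $\alpha\in\Delta$, let $E_\alpha$ be the action of $e_\alpha$ on $K^S$. For a word $\mu=a_1\cdots a_m$, put $E_\mu=E_{a_m}\cdots E_{a_1}$. This operator sends $e_\gamma$ to a nonzero multiple of $e_{\gamma+\mu}$ if $\gamma$ is a bottom of $\mu$, and to zero otherwise. Under~\ref{S1}, the root vector $e_\mu$ acts as a nonzero multiple of $E_\mu$. Indeed, it is a multiple of an iterated bracket of the $e_{a_i}$, and no other ordering of these letters occurs in $S$.

A \emph{$K$-labeling} of $S$ is a pair $\sigma=(X,Y)$ of spaces
\[
X=\bigoplus_{\text{columns }C}X_C\subseteq K^\lambda,\qquad Y=\bigoplus_{\text{rows }R}Y_R\subseteq(K^\nu)^*,
\]
where each $X_C\subseteq K^C$ and $Y_R\subseteq(K^R)^*$ has full support, such that
\begin{enumerate}[label=(L\arabic*), ref=(L\arabic*)]
\item\label{L1} $\phi(E_\mu x)=0$ for all $x\in X$, $\phi\in Y$, and $\mu\in\bind(S)$; and
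\item\label{L2} all summands are lines, except that if $S$ is wide, a single summand (of $X$ or of $Y$) may be a plane.
\end{enumerate}
A matroid \emph{on the rows and columns} of $(S,\sigma)$ is one whose blocks are $F$-bases of the spaces $X_C$ and $Y_R^*$, taken in a fixed order.

\begin{lem}\label{lem:solutions}
Work over $K$ or $\Kb$, and fix $x$ with full support on $\lambda$. The space of $\phi$ which satisfy the equations in~\ref{L1} is a direct sum of spaces of full support, one for each $\bind(S)$-class in $\nu$.

All of these spaces are lines, except for one plane when $S$ is wide. This plane projects injectively to the tops of each triple binding, and exactly $t(S)+2$ of its lines lack full support. The same holds with the roles of $x$ and $\phi$ exchanged.
\end{lem}

\begin{proof}
Let $\beta\in\nu$. By~\eqref{eq:hall} and Hall's marriage theorem, one can choose a different top in $\nu\setminus\{\beta\}$ for each binding. Let $\nu_0$ be the set of chosen tops. Suppose that a nonzero solution has support $\nu'\subseteq\nu_0$. At least $|\nu'|$ bindings have a top in $\nu'$, which contradicts Lemma~\ref{lem:key} for $\lambda$ and $\nu'$. So the square submatrix on $\nu_0$ is invertible. Hence the equations are independent, and the $\beta$-coordinate can be chosen freely.

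The equations split over the classes. By~\eqref{eq:dimL}, the solution space on a class has dimension one more than the excess of its bindings. By Proposition~\ref{prop:wide} this dimension is $1$, except on the class of the triple bindings of a wide splice, where it is $2$.

That class consists of $t(S)+2$ classes of $M_2$, and on each of these the coordinates are proportional. Each triple binding relates three of them, with nonzero coefficients. The remaining claims follow at once if $t(S)=1$. If $t(S)=2$, the equations involve classes $A,B,C$ and $A,B,D$, and it only remains to see that the coordinates on $C$ and $D$ are not proportional. If they were, some solution would have support $A\cup B$. This set contains tops of $|A|+|B|-2$ double bindings and two triple bindings, again contradicting Lemma~\ref{lem:key}.
\end{proof}

Define
\[
\ell(S)=|\lambda|+|\nu|-|\CR(S)|-\dim L(\bind(S)).
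\]

\begin{prop}\label{prop:labels}
A splice which is not wide has $(q-1)^{\ell(S)}$ labelings. A wide splice has $(q-1)^{\ell(S)}(q-1-t(S))$ labelings by lines, and $2(q-1)^{\ell(S)}$ labelings with a plane.
\end{prop}

\begin{proof}
Let $S$ have $c$ columns and $r$ rows. There are $(q-1)^{|\lambda|-c}$ choices of lines $X_C$. Suppose that $S$ is not wide. Lemma~\ref{lem:solutions} then gives one line for each of the $|\nu|-\dim L(\bind(S))$ classes in $\nu$. Each $Y_R$ is spanned by a sum of nonzero vectors from the lines in $R$. This gives $(q-1)^{|\nu|-\dim L(\bind(S))-r}$ choices of $Y$.

If $S$ is wide, its columns and rows are the $\bind(S)$-classes, by Proposition~\ref{prop:wide}. So $\ell(S)=|\lambda|-c=|\nu|-r$. The lines $X_C$ determine every $Y_R$ but one, which is either the plane of Lemma~\ref{lem:solutions} or one of its $q-1-t(S)$ lines of full support. The labelings with a plane in $X$ are counted symmetrically.
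\end{proof}

\section{Lie ideals}\label{sec:ideals}

Fix a subfield $F\subseteq K$. This section proves the following result.

\begin{thm}\label{thm:ideals}
The $F$-ideals of $\uu$ are in bijection with the tuples $(S,\sigma,\MM,\tau)$ in which $(S,\sigma)$ is a $K$-labeled splice and $(\MM,\tau)$ is a full $F^\times$-labeled binary matroid on its rows and columns.
\end{thm}

The proof has two parts.
\begin{enumerate}
\item Each $F$-ideal determines a labeled splice (Proposition~\ref{prop:family}). This sorts the ideals into families.
\item Each family lies between two bounding ideals, whose quotient has one summand for each row and column (Lemma~\ref{lem:quotient}). Lemma~\ref{lem:matroid} then supplies the matroid.
\end{enumerate}

\subsection{Splices and families of ideals}

Let $\nn$ be an $F$-ideal of shape $S$, and let $W$ be its image in $K^S$. Write $\Wb$ for the $K$-span of $W$, and $W^\circ$ for the largest $K$-subspace of $W$. Since $KE_\alpha W\subseteq W$, we have $E_\mu\Wb\subseteq W^\circ$ for every word $\mu$.

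Let $f_\gamma$ be the $\gamma$-coordinate on $\Wb$, and let $\bar e_\beta$ be the image of $e_\beta$ in $K^S/W^\circ$. The inclusion above becomes
\begin{equation}\label{eq:tensor}
\sum_{\text{bottoms $\gamma$ of $\mu$}}c_\gamma\,f_\gamma\otimes\bar e_{\gamma+\mu}=0,\qquad\text{with all $c_\gamma\in K^\times$.}
\end{equation}
No factor here is zero. For $f_\gamma$, apply a word from a minimal element up to $\gamma$ and use Lemma~\ref{lem:shape}(ii). For $\bar e_\beta$, apply a word from $\beta$ up to a maximal element and use Lemma~\ref{lem:shape}(iii). In particular, for a double word, the two functionals are proportional and so are the two vectors.

\begin{prop}\label{prop:family}
The shape $S$ of an $F$-ideal is a splice. Let $X_C$ be the projection of $\Wb$ to $K^C$, and let $Y_R$ be the annihilator of $W^\circ\cap K^R$ in $(K^R)^*$. Then $(X,Y)$ is a labeling of $S$.
\end{prop}

\begin{proof}
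The sum~\eqref{eq:tensor} cannot have exactly one term, so~\ref{S1} holds and Lemma~\ref{lem:words} applies. After extending scalars to $\Kb$, choose $x$ in the projection of $\Wb$ to $\lambda$, and $\phi$ in the restriction to $\nu$ of the annihilator of $W^\circ$, both of full support. They satisfy the equations of all bindings, so Lemma~\ref{lem:key} gives~\ref{S3}.

For~\ref{S2}, let $a\alpha b$ be a word. Let $P$ consist of the bottoms of $\alpha$ in its two occurrences. The word $\alpha b$ is double, so the projection of $\Wb$ to $K^P$ is a line. This line is also the projection of $E_a\Wb$. Hence $E_\alpha(w|_P)\in E_{a\alpha}\Wb\subseteq W^\circ$ for every $w\in\Wb$. In equation~\eqref{eq:tensor} for $\alpha$, the two terms from $P$ thus cancel, and there can be no third term.

The spaces $X_C$ and $Y_R$ have full support. They satisfy~\ref{L1}, since each binding has its bottoms in one column and its tops in one row. Lemma~\ref{lem:solutions}, applied to $\phi$, shows that the $f_\gamma$ are proportional on each $\bind(S)$-class in $\lambda$. The only exception is one class of a wide splice, where they span at most a plane.

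Two bottoms of an initial triple letter are the bottoms of a double word, so their functionals are proportional. Equation~\eqref{eq:tensor} for the letter then makes the third proportional to them. So the $X_C$ are lines, with at most one plane when $S$ is wide. The same argument applies to the $Y_R$.

Suppose that both $X$ and $Y$ had a plane. By Lemma~\ref{lem:solutions}, the three functionals of a triple binding would span a plane, and so would its three vectors. The tensor~\eqref{eq:tensor} would then have rank at least $2+2-3>0$. This proves~\ref{L2}.
\end{proof}

Call the set of $F$-ideals with labeled splice $(S,\sigma)$ the \emph{family} of $(S,\sigma)$.

\subsection{Bounding ideals}

Fix a labeled splice $(S,\sigma)$ with $\sigma=(X,Y)$, and let $Y^\perp\subseteq K^\nu$ be the annihilator of $Y$. In this subsection, ``prefix'' and ``suffix'' mean a nonempty proper prefix or suffix of a binding. Define subspaces of $K^S$ by
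\begin{align*}
\fD&=Y^\perp+\sum_{\text{prefixes }\pi}E_\pi X,\\
\fZ&=\{z\in K^S\mid z|_\lambda\in X,\ \text{and $YE_\theta z=0$ for every suffix $\theta$}\}.
\end{align*}
Each $E_\pi X$ is a line whose support is the set of tops of $\pi$. This is clear when the column containing the bottoms of $\pi$ carries a line. If it carries a plane, then $\pi$ is double by Proposition~\ref{prop:wide}, and~\ref{L1} makes its two coordinates proportional. Likewise, each $YE_\theta$ is a line of functionals whose support is the set of bottoms of $\theta$.

\begin{lem}\label{lem:bounds}
For every simple root $\alpha$, $E_\alpha\fZ\subseteq\fD\subseteq\fZ$.
\end{lem}

\begin{proof}
If a prefix $\pi$ and a suffix $\theta$ concatenate to a word of $S$, then that word is a binding. So $YE_\theta E_\pi X=0$ in all cases, which gives $\fD\subseteq\fZ$.

Let $z\in\fZ$. If $\alpha$ is a binding or a terminal letter, then $E_\alpha z\in Y^\perp$. If $\alpha$ is initial, then $E_\alpha z\in E_\alpha X$. Suppose that $\alpha$ is interior to the binding $\pi\alpha\theta$, and let $P$ be its pair of bottoms. The line $YE_{\alpha\theta}$ has support $P$, and it kills both $z$ and $E_\pi X$. Thus $z|_P\in(E_\pi X)|_P$, and $E_\alpha z\in E_{\pi\alpha}X$.
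\end{proof}

\begin{lem}\label{lem:quotient}
Inclusion of $K^\nu$ and projection to $K^\lambda$ induce an exact sequence
\[
0\longrightarrow K^\nu/Y^\perp\longrightarrow\fZ/\fD\longrightarrow X\longrightarrow0.
\]
\end{lem}

\begin{proof}
Let $H=S\setminus(\lambda\cup\nu)$. Form the bipartite graph on prefixes and suffixes in which $\pi$ and $\theta$ are adjacent when $\pi\theta$ is a binding. A prefix is determined by its last letter and a suffix by its first. So a cycle would give a closed walk without backtracking in the Dynkin diagram, and the graph is a forest. A double word has degree one. A triple letter has degree at most two by~\eqref{eq:hall}, since the rungs of its bindings lie in a plane. The graph is therefore a disjoint union of paths.

Each edge $\pi\theta$ has two \emph{midpoints} in $H$, where $\pi$ meets $\theta$ in the two occurrences. Every element of $H$ is a midpoint. If $\pi\theta$ and $\pi'\theta'$ share a midpoint, then $\pi\theta'$ and $\pi'\theta$ are bindings too, so $\pi=\pi'$ or $\theta=\theta'$. Conversely, two edges at a common vertex have different rungs. They use different pairs among the three occurrences of that letter, so they share exactly one midpoint.

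For a path with vertices $v_0,\dots,v_m$, the midpoints can thus be listed without repetition as $h_0,\dots,h_m$, so that the edge $v_{i-1}v_i$ has midpoints $h_{i-1}$ and $h_i$. The line attached to $v_i$ involves $h_i$, and within $H$ it is supported on $\{h_{i-1},h_i,h_{i+1}\}$. Prefixes and suffixes alternate along the path. So the restrictions to $H$ of the lines $E_\pi X$ are independent, and so are those of the lines $YE_\theta$. Together there are $|H|$ lines.

The independence of the $YE_\theta$ shows that $\fZ\to X$ is onto. The independence of the $E_\pi X$ shows that $\fD\cap K^\nu=Y^\perp$. By Lemma~\ref{lem:bounds} and the count of lines, the restrictions of the $E_\pi X$ span the common kernel of the $YE_\theta$ in $K^H$. So the kernel of $\fZ\to X$ is $\fD+K^\nu$.
\end{proof}

Fix a splitting of this sequence. For instance, lift $x\in X$ to the unique element of $\fZ$ which vanishes on $\nu$ and at those $h_i$ for which $v_i$ is a prefix. This gives
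\begin{equation}\label{eq:split}
\fZ/\fD\cong\bigoplus_{\text{columns }C}X_C\ \oplus\bigoplus_{\text{rows }R}Y_R^*.
\end{equation}

\subsection{Labeled binary matroids and ideals}

\begin{proof}[Proof of Theorem~\ref{thm:ideals}]
Let $W\subseteq K^S$ be the image of an ideal in the family of $(S,\sigma)$. The bottoms of a prefix $\pi$ lie in one column, so $E_\pi X=E_\pi\Wb\subseteq W^\circ$. The tops of a suffix $\theta$ lie in one row $R$, so $E_\theta\Wb\subseteq W^\circ\cap K^R\subseteq Y^\perp$. Also $Y^\perp\subseteq W^\circ$. Thus $\fD\subseteq W\subseteq\fZ$.

Conversely, by Lemma~\ref{lem:bounds}, every $F$-subspace $W$ between $\fD$ and $\fZ$ lifts to an $F$-ideal. This ideal belongs to the family of $(S,\sigma)$ exactly when the projection of $W$ spans each $X_C$, and $W/\fD$ contains no nonzero $K$-subspace of any $Y_R^*$. Here the conditions of Lemma~\ref{lem:shape} follow from the full support of $X$ and $Y$. Now apply Lemma~\ref{lem:matroid} to~\eqref{eq:split}.
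\end{proof}

\begin{rem}
The splices are thus exactly the shapes of ideals. In type $A$ the same is true of the tight splices of~\cite{Gagnon}, so the two notions agree there.
\end{rem}

\section{Normal subgroups}\label{sec:normal}

Theorem~\ref{thm:B} follows from Theorem~\ref{thm:ideals}, with $F=\FF_p$ and $F=K$, together with the next statement. In type $A$ it is due to Levchuk (see~\cite[Section 5.1]{Gagnon}); for other types compare~\cite{LS,SY}. A proof is included to keep the argument self-contained.

\begin{prop}\label{prop:corr}
The map $g\mapsto\sum_\gamma g_\gamma e_\gamma$ induces a bijection from the normal subgroups of $U$ to the $\FF_p$-ideals of $\uu$, and it preserves shapes.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:corr}}

Call a convex set $S$ \emph{linear} if every element of $\diff(S)$ is a sum of distinct simple roots, and no $\delta\in S$ and $\mu\in\diff(S)$ satisfy $\delta\le\mu$. For such a set, Chevalley's commutator formula shows that the coordinates give a group isomorphism $U_I/U_{I\setminus S}\cong K^S$. It also shows that $x_\alpha(t)$ acts on this group as $1+tE_\alpha$ for $\alpha\in\Delta$. So the normal subgroups of shape $S$ correspond to the $\FF_p$-ideals of shape $S$.

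Splices are linear, by Lemmas~\ref{lem:words} and~\ref{lem:abelian}. The following lemma therefore completes the proof.

\begin{lem}
The shape $S$ of a normal subgroup $N$ is linear.
\end{lem}

\begin{proof}
Let $\mu$ be maximal in $\diff(S)$, and write $\mu=\rho_1+\dots+\rho_m$ as a sum of positive roots. For $g\in N$, consider the commutator
\[
[x_{\rho_m}(t_m),[\,\cdots,[x_{\rho_1}(t_1),g]\cdots]]\in N,\qquad\text{where $[a,b]=aba^{-1}b^{-1}$.}
\]
Its coordinates are universal polynomials in the $t_i$ and the $g_\gamma$ with $\gamma\in I$. If $t_i$ has degree $\rho_i$ and $g_\gamma$ has degree $\gamma$, then the $\beta$-coordinate is homogeneous of degree $\beta$. Each monomial contains every $t_i$ and at least one $g_\gamma$.

If $\beta\in S$, then such a $\gamma$ lies in $S$ and $\beta-\gamma\ge\mu$. By maximality the monomial is $t_1\cdots t_mg_\gamma$, and its coefficient is given by the iterated Lie bracket. Thus, inside the central subgroup $K^\nu$ of $U/U_{I\setminus S}$, the image of $N$ contains the $K$-span of
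\begin{equation}\label{eq:comm}
(\ad e_{\rho_m})\cdots(\ad e_{\rho_1})\sum_{\gamma\in\lambda}g_\gamma e_\gamma.
\end{equation}

First let $\rho_1\cdots\rho_m$ be a word of $S$ with sum $\mu$. If it occurred only once, \eqref{eq:comm} would contradict Lemma~\ref{lem:shape}. So it has two bottoms, both minimal. By Lemma~\ref{lem:fork}, $\mu$ is a root and a sum of distinct simple roots. Every element of $\diff(S)$ lies below such a $\mu$.

Next take $m=1$. Let $V$ be the largest $K$-subspace of $K^\nu$ in the image of $N$. The annihilator of $V$ has full support, and so does the span of the vectors $(g_\gamma)_{\gamma\in\lambda}$. By~\eqref{eq:comm}, Lemma~\ref{lem:key} applies to every set of maximal elements of $\diff(S)$. Lemma~\ref{lem:abelian} now shows that $S$ is linear.
\end{proof}

\subsection{Counting normal subgroups}

Define a polynomial, depending only on $\Phi$, by
\[
P_\Phi(q,y)=\sum_{\text{splices }S}(q-1)^{\ell(S)}(y-1)^{|\CR(S)|}\cdot
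\begin{cases}2y-q-1-t(S)&\text{if $S$ is wide,}\\1&\text{otherwise.}\end{cases}
\]
Let $G_F$ be the linear functional on polynomials in $y$ which sends $y^k$ to the number of $F$-subspaces of $K^k$. In terms of Gaussian binomial coefficients,
\[
G_{\FF_p}(y^k)=\sum_{j=0}^{dk}\binom{dk}{j}_p\qquad\text{and}\qquad G_K(y^k)=\sum_{j=0}^{k}\binom{k}{j}_q.
\]

\begin{thm}\label{thm:count}
In good characteristic, $U$ has $G_{\FF_p}(P_\Phi(q,y))$ normal subgroups, and $\uu$ has $G_K(P_\Phi(q,y))$ ideals.
\end{thm}

\begin{proof}
Apply M\"obius inversion in the lattice of $K$-subspaces of each summand. The number of full labeled matroids is then $G_F$ of a product, with a factor $y-1$ for each line and a factor $y^2-(q+1)y+q=(y-1)(y-q)$ for a plane. Sum over the labelings using Proposition~\ref{prop:labels}. For a wide splice the extra factor is $(q-1-t(S))+2(y-q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
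Fix $[K:F]$ and put $r=|F|-1$. Call a quantity \emph{positive} if it is a polynomial in $r$ with nonnegative integer coefficients. Then $q-1$ is positive. So is the number of echelon matrices with zero pattern in any given set, since each pattern contributes a power of $r$. In particular $G_F((y-1)^k)$ is positive, which handles the splices that are not wide.

For $k\ge1$, the number $G_F((y-1)^ky)$ counts echelon matrices with $k$ nonzero blocks followed by one arbitrary block. Consider three subsets of these matrices.
\begin{enumerate}
\item Those whose last block is zero. There are $G_F((y-1)^k)$ of them.
\item Those whose last block has a pivot in its last column and no other nonzero entry. There are $G_F((y-1)^k)$ of them.
\item Those whose last block is zero below the first row. There are $q\,G_F((y-1)^k)$ of them, because the first pivot lies in an earlier block.
\end{enumerate}
Each subset is defined by zero patterns, and the second is disjoint from the other two. Removing them shows that $G_F((y-1)^k(y-c))$ is positive for $c=1$, $c=2$, and $c=q+1$. Finally,
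\[
2y-q-1-t(S)=(y-q-1)+(y-t(S)),
\]
and $t(S)\in\{1,2\}$ for a wide splice by Proposition~\ref{prop:wide}.
\end{proof}

\begin{ex}
Let $\Phi=D_4$, and put $r=q-1$ and $v=y-1$. The antichains contribute $1+12v+24v^2+12v^3+v^4$. Nine splices consist of the two occurrences of one double binding. There are three for the word $\alpha_2$, and one for each of $\alpha_i$ and $\alpha_2\alpha_i$ with $i\ne2$. Each of the first three can be enlarged by an isolated point in two ways. The letter $\alpha_2$ can also be triple, which gives one wide splice. Two different outer letters would force three bindings with three tops, which is not allowed. So
\[
P_{D_4}=1+12v+24v^2+12v^3+v^4+r(9v^2+6v^3)+r^2v^2(2v-q).
\]
For odd $q$, the algebra $\uu$ therefore has $4r^4+23r^3+63r^2+81r+50$ ideals.
\end{ex}

\subsection{Bad primes}\label{sec:bad}

Lemma~\ref{lem:shape} defines the shape of a normal subgroup in every characteristic.

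\begin{prop}\label{prop:bad}
The shape of every normal subgroup of $U$ is a splice if and only if $p$ is good for $\Phi$.
\end{prop}

\begin{proof}
Only the case of bad $p$ remains. The unipotent group of a subdiagram is a quotient of $U$, and taking a preimage only adds isolated points to a shape. So it suffices to treat
\[
(\Phi,p)=(B_2,2),\ (G_2,2),\ (G_2,3),\ (D_4,2),\ (F_4,3),\ (E_6,3),\ (E_8,5).
\]
In rank two, let $a$ be the short simple root and $b$ the long one. The commutator formula shows that
\[
x_{a+b}(K),\qquad x_{a+b}(K)\,x_{3a+b}(K)\,x_{3a+2b}(K),\qquad x_{2a+b}(K)
\]
are normal in the first three cases, respectively. Their shapes are chains with at least one edge, which violate~\ref{S1}.

In the other four cases, let $S$ consist of the roots of heights $p$ and $p+1$. One simple root has coefficient $1$ throughout $S$, namely $\alpha_2$, $\alpha_2$, $\alpha_4$, and $\alpha_5$ respectively. The other simple roots are the bindings, and their number equals $|\lambda|$. So~\ref{S3} fails.

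The set $S$ is linear, and nonsimple root subgroups act trivially on $K^S$. Suppose that $x\in K^\lambda$ and $\phi\in(K^\nu)^*$ have full support, with $\phi(E_\alpha x)=0$ for all simple $\alpha$. Then $Kx\oplus\ker\phi$ lifts to a normal subgroup of shape $S$. It remains to find $x$ and $\phi$.

In the simply laced cases, the roots with coefficient $1$ span a minuscule module for the Levi subalgebra of the other simple roots. Its basis can be rescaled so that all entries of each $E_\alpha$ are $0$ or $1$. Let $x$ be the sum of the basis vectors of height $p$. Then the values of $\phi$ must sum to zero over the tops of each letter. For $D_4$, take all values equal to $1$. For $E_6$, take the value $-1$ on the roots involving $\alpha_2$, and $1$ on the others. For $E_8$, list each root by the indices of its simple summands, and take
\[
\begin{array}{c|ccccccc}
\beta&134567&345678&245678&123456&234567&123445&234456\\\hline
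\phi&-2&-2&2&1&2&1&-1
\end{array}.
\]

For $F_4$, the corresponding module is $K[s]/(s^2)$ tensored with the quadratic forms in variables $a,b,c$. The letters $\alpha_1,\alpha_3,\alpha_4$ act as $s$, $b\,\partial_c$, and $a\,\partial_b$. Take $x=sbc+b^2+ac$, with $\phi(sb^2)=1$ and $\phi(sac)=\phi(ab)=-1$.
\end{proof}

\end{document}
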